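\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Primary decomposition in Goussarov--Habiro theory]
{Primary decomposition of rational homology spheres in Goussarov--Habiro theory}
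\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linking pairings and quadratic functions split into primary parts. We prove
that rational homology $3$-spheres split in the same way, in every degree of
the Goussarov--Habiro theory. For each $k$, such a manifold is
$Y_k$-equivalent to a connected sum of manifolds whose first homology groups
have prime power order, and the summands are unique up to moving integral
homology spheres from one to another. We show next that the isometries of the
linking pairing induced by $Y_k$-self-equivalences can be chosen independently
at each prime. As an application, we classify in all degrees the
Spin$^c$-structures on a family of manifolds that includes every odd surgery
on a strongly invertible knot: the quadratic function is a complete invariant.
In particular, finite type invariants, with arbitrary coefficients, do not
separate closed hyperbolic Spin$^c$ $3$-manifolds.
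\end{abstract}
\maketitle

The $Y_k$-equivalences of Goussarov and Habiro \cite{Go} \cite{Ha} form a
sequence of finer and finer surgery relations among $3$-manifolds. A finite
type invariant of degree less than $k$, with values in any abelian group, is
constant on $Y_k$-equivalence classes. Closed manifolds are classified up to
$Y_1$-equivalence by their homology and linking pairing \cite{Mat}. Deloup and
Massuyeau classified quadratic functions on torsion groups \cite{DM1} in order
to solve the same problem for Spin$^c$-manifolds \cite{DM2}. The case $k=2$
was settled for closed manifolds in \cite{Ma1}. The description of the classes
for general $k$ is a basic problem of the theory, see \cite[\S 10.3]{Oh}, and
so is the question whether all the relations together determine the manifold.

The study of a linking pairing starts by splitting it into primary parts. In
higher degree no complete algebraic model is known, so there is no invariant
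at hand to split. This paper shows that the splitting holds nevertheless for
rational homology spheres, for every $k$ and without inverting any prime.\\

The first result is a decomposition theorem (\S\ref{sec:dec}, Theorem
\ref{th:dec}). Every rational homology sphere is $Y_k$-equivalent to a
connected sum $\#_p M_p$ in which $H_1(M_p)$ is a $p$-group. Two such sums are
$Y_k$-equivalent if and only if their summands become $Y_k$-equivalent, prime
by prime, after adding integral homology spheres whose total is
$Y_k$-trivial. This reduces the classification of rational homology spheres,
with or without Spin$^c$-structure, to the primary case. For comparison, Kim
and Livingston showed that primary decompositions need not exist up to rational
homology cobordism \cite{KL}.\\

The second result concerns symmetries (\S\ref{sec:self}, Theorem
\ref{th:self}). The isometries of $H_1(M)$ induced by $Y_k$-equivalences from
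$M$ to itself form a group which is a direct product over the primes. Thus a
diffeomorphism of $M$ may be applied at one prime and not at the others. The
resulting isometry is realized in every degree, although it need not come from
a diffeomorphism.\\

The third result draws the consequences for Spin$^c$-structures
(\S\ref{sec:spinc}, Theorem \ref{th:spinc}). Suppose that $H_1(M)$ is cyclic of
order not divisible by $8$, and that some diffeomorphism acts on it by $-1$.
Then two Spin$^c$-structures on $M$ with isomorphic quadratic functions are
$Y_k$-equivalent for all $k$. So the invariants of degree zero found in
\cite{DM1} \cite{DM2} are complete in all degrees on such a manifold. For
instance, the hyperbolic manifold obtained by $15$-surgery on the figure-eight
knot has two Spin$^c$-structures which no finite type invariant distinguishes,
while their Heegaard Floer correction terms differ by $2$. These examples rely
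on torsion at two different primes. They do not decide whether finite type
invariants separate integral homology spheres.\\

Several known ideas enter the proofs. Manifolds are described by double cosets
as in \cite{Mo}, and the linear algebra of \S\ref{subsec:lag} is essentially
that of \cite{BJP}. The statements are modelled on the local--global theorems
and the mixing constructions of nilpotent homotopy theory \cite{HMR}. The key
step (Lemma \ref{lem:fund}) removes a summand of coprime order by means of
powers of Dehn twists. These moves generate the congruence of $3$-manifolds
studied in \cite{La} \cite{Gi}, and they are combined with $Y_k$-equivalence,
for another purpose, in \cite{BD}.

\tableofcontents

\section{Preliminaries}\label{sec:prel}

Manifolds are compact, connected and oriented, and diffeomorphisms preserve
orientations. An integer $k\geq 1$ is fixed until \S\ref{sec:spinc}.

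\subsection{The $Y_k$-equivalence}

A \emph{$Y_k$-surgery} cuts a $3$-manifold along an embedded surface with one
boundary component, and reglues by an element of the $k$-th lower central
subgroup of the Torelli group of that surface. It induces a canonical
isomorphism on $H_1$, which preserves the linking pairing. A
\emph{$Y_k$-equivalence} is a finite sequence of $Y_k$-surgeries and
diffeomorphisms, the latter being relative to the boundary. We write
$$M\sim_\psi M'$$
if some $Y_k$-equivalence from $M$ to $M'$ induces $\psi:H_1(M)\to H_1(M')$.
One may use surgeries along connected graph claspers of degree $k$ instead
\cite{Ha} \cite[Appendix]{Ma2}. Each kind of move can be converted into the
other inside a handlebody, so both realize the same isomorphisms $\psi$.

The $Y_k$-equivalence classes of integral homology spheres form a finitely
generated abelian group $\cS$ under connected sum \cite{Go} \cite{Ha}. For
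$z\in\cS$, let $M+z$ be the connected sum of $M$ with a representative of $z$.
We identify its homology with that of $M$. A rational homology sphere $M$ is
\emph{$p$-primary} if $H_1(M)$ is a $p$-group, possibly trivial.

\subsection{Homology cobordisms}\label{subsec:cob}

Let $\Sigma=\Sigma_g$ be a surface of genus $g$ with one boundary component,
and let $H=H_1(\Sigma)$, with intersection form $\omega$. Let $\cC=\cC_g$ be
the monoid of homology cobordisms of $\Sigma$ modulo $Y_k$-equivalence, where
$xy$ has $x$ at the bottom. A mapping class defines an element of $\cC$ through
its mapping cylinder. Carrying homology classes from top to bottom gives a
surjection
$$\cC\to\Sp(H),\qquad x\mapsto x_*,$$
whose kernel is denoted by $G=G_g$. Boundary connected sum gives homomorphisms
$\oplus:\cC_g\times\cC_h\to\cC_{g+h}$, and $x\oplus 1_h$ is called a
\emph{stabilization} of $x$. Inserting homology balls embeds $\cS=G_0$ in the
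center of $\cC$, where we write it multiplicatively.

Let $Y_j\subset G$ consist of the classes which are $Y_j$-equivalent to the
cylinder. For a subgroup $U\subset G$, put $\gr_jU=(U\cap Y_j)/(U\cap Y_{j+1})$.
Let $P$ be the first homology group of the bundle of oriented frames of
$\Sigma\times[-1,1]$. It is an extension of $H$ by $\Z/2\Z=\{0,\varepsilon\}$,
on which the mapping class group acts through $\Sp(H)$. An oriented framed knot
has a class in $P$, normalized so that the $0$-framed unknot represents $0$.
The $1$-framed unknot then represents $\varepsilon$.

We need two results of clasper calculus. For the first, see \cite{Go},
\cite[\S 8.5]{Ha} and \cite[\S 3]{Ma2}. The second expresses the existence and
surjectivity of the surgery map; see \cite[\S 8.5]{Ha} and \cite{GGP}, together
with \cite{MM} in degree one, or \cite{FMS} for all degrees at once.

\begin{enumerate}
\item[(C1)] $\cC$ is a group, $G$ is finitely generated, and
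$G=Y_1\supset\dots\supset Y_k=\{1\}$ is a central series of $G$ consisting of
normal subgroups of $\cC$. In particular, $\cC$ acts on $\gr_jG$ through
$\Sp(H)$.
\item[(C2)] The group $\gr_jG$ is generated by surgeries along connected graph
claspers of degree $j$. Let $F_n$ be the subgroup generated by those with at
most $n$ leaves, and let $F_{-1}=0$. For each connected vertex-oriented
unitrivalent graph $D$ with $j$ trivalent and $n$ univalent vertices, there is
a multilinear $\Sp(H)$-equivariant map
$$\langle D;-\rangle:P^n\to F_n/F_{n-1}$$
such that an oriented clasper of shape $D$ whose leaves represent
$p_1,\dots,p_n$ has class $\langle D;p_1,\dots,p_n\rangle$. These classes
generate $F_n/F_{n-1}$.
\end{enumerate}

\subsection{Products of subgroups}

Let $U$ and $W$ be subgroups of $G$, and put $R_j=\gr_jG/(\gr_jU+\gr_jW)$. The
subgroup of $G$ generated by the $N$-th powers is denoted by $G^N$. It is
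characteristic and has finite index.

\begin{lemma}\label{lem:lift}
If $D_j\subset Y_j$ is a subset mapping onto $R_j$ for each $j$, then
$G=UD_1\cdots D_{k-1}W$.
\end{lemma}

\begin{proof}
Suppose that $y=udwv$ with $u\in U$, $d\in D_1\cdots D_{j-1}$, $w\in W$ and
$v\in Y_j$. Write $v\equiv u'd'w'$ modulo $Y_{j+1}$, with $u'\in U\cap Y_j$,
$d'\in D_j$ and $w'\in W\cap Y_j$. These elements are central modulo $Y_{j+1}$,
so $y\equiv(uu')(dd')(ww')$. Conclude by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:open}
Assume that every $R_j$ is killed by a power of an integer $m\geq1$.
\begin{enumerate}
\item If $N$ is prime to $m$, then $G=UG^NW$.
\item There is a power $N$ of $m$ such that $G^N\subset UW$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:lift} to $UG^N$ and $W$, noting that
$\gr_j(UG^N)$ contains $\gr_jU+N\gr_jG$.

For (2), the groups $R_j$ are finite, so $U\backslash G/W$ is finite by Lemma
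\ref{lem:lift}. A product of two subgroups of a polycyclic group is closed in
the profinite topology \cite{LW}. Hence there is an $e\geq1$ such that $UG^eW$
misses a representative of each nontrivial double coset, and then $UG^eW=UW$.
Passing to a multiple, we may write $e=NN'$, with $N$ a power of $m$ and $N'$
prime to $m$. The finite nilpotent group $G/G^e$ is the product of the images
of $G^{N'}$ and $G^N$. These have coprime orders, so the images of $U$ and $W$
split accordingly. By (1) applied to $N'$, the image of $UW$ therefore contains
the image of $G^N$.
\end{proof}

\section{Presentations of rational homology spheres}\label{sec:pres}

Embed $\Sigma$ in the standard genus $g$ Heegaard surface of $S^3=V^-\cup V^+$.
Replacing a thickening of $\Sigma$ by a cobordism $x$ produces a closed
manifold $M_x=V^-\cup x\cup V^+$, and $M_{x\oplus y}=M_x\#M_y$. Let
$L^\pm\subset H$ be the kernel of $H\to H_1(V^\pm)$. For $s\in\Sp(H)$ put
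$$T(s)=H/(L^-+sL^+).$$
Then $H_1(M_x)=T(x_*)$, which we also denote by $T(x)$. An element $x\in\cC$
determines $M_x$ up to $\sim_\id$. Every closed $3$-manifold is diffeomorphic
to $M_f$ for some mapping class $f$.

\subsection{Pairs of Lagrangians}\label{subsec:lag}

We call $s$ \emph{nondegenerate} if $T(s)$ is finite. In that case
$H_\Q=L^-_\Q\oplus sL^+_\Q$. Let $\pi$ be the first projection and let
$\Lambda(s)=\pi(H)$, so that $T(s)=\Lambda(s)/L^-$. Up to a universal sign,
which plays no role, the linking pairing is
$\lambda([u],[v])=\omega(\pi u,v)$ mod $\Z$ for $u,v\in H$, see \cite{BJP}.
Stabilization adds the same summand $\Z^h$ to $\Lambda(s)$ and to $L^-$.

\begin{lemma}\label{lem:lag}
Let $s$ and $s'$ be nondegenerate.
\begin{enumerate}
\item In equal genus, the elements $\gamma\in\Sp(H)$ such that $\gamma L^-=L^-$
and $\gamma sL^+=s'L^+$ correspond bijectively to the isomorphisms of pairs
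$(\Lambda(s),L^-)\to(\Lambda(s'),L^-)$ which induce an isometry
$T(s)\to T(s')$.
\item After stabilizing $s$ and $s'$, any isometry $\psi:T(s)\to T(s')$ is
induced by such a $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega$ identifies $sL^+_\Q$ with the dual of $L^-_\Q$. We claim that
$$H=\{u+u'\in\Lambda(s)\oplus sL^+_\Q\ :\
\omega(v,u')\equiv\lambda([v],[u])\text{ for all }v\in\Lambda(s)\}.$$
The inclusion $\subset$ is the formula for $\lambda$. Given $u+u'$ on the
right, subtract an element of $H$ to arrange $u=0$. Then $u'$ pairs integrally
with $H$, so it belongs to $H$. This proves the claim. Hence an isomorphism as
in (1), together with its contragredient, preserves $H$, and (1) follows.

For (2), lift $\psi$ and $\psi^{-1}$ to maps $u:\Lambda(s)\to\Lambda(s')$ and
$v:\Lambda(s')\to\Lambda(s)$. The map
$$\Lambda(s)\oplus\Lambda(s')\to\Lambda(s')\oplus\Lambda(s),\qquad
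(\xi,\eta)\mapsto\bigl(\eta+u(\xi-v\eta),\ \xi-v\eta\bigr)$$
is an isomorphism. Regard the second summands as stabilizations. The map then
covers $\psi$, and (1) applies.
\end{proof}

Every element of $\Sp(H)$ preserving $L^\pm$ is induced by a mapping class
which extends over $V^\pm$ \cite{Bi}. This has the following consequence.

\begin{corollary}\label{cor:same}
Let $s$ be nondegenerate, let $M$ be a rational homology sphere and let
$\psi:T(s)\to H_1(M)$ be an isometry. For large $h$, there are a mapping class
$f$ with $f_*=s\oplus1_h$ and a diffeomorphism $M_f\to M$ inducing $\psi$.
\end{corollary}

\begin{proof}
Write $M=M_e$, stabilize, and take $\gamma$ as in Lemma \ref{lem:lag}(2) with
$s'=e_*$. Choose $a$ extending over $V^-$ and $b$ extending over $V^+$ with
$a_*=\gamma$ and $b_*=e_*^{-1}\gamma s$. Put $f=a^{-1}eb$.
\end{proof}

Let $\Gamma(s)\subset\Sp(H)$ be the subgroup preserving both $L^-$ and $sL^+$.
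Let $\Gamma_0(s)$ be the kernel of its action on $T(s)$. By Lemma
\ref{lem:lag},
\begin{equation}\label{eq:gamma0}
\Gamma_0(s)=\{\gamma\in\GL(\Lambda(s)):(\gamma-1)\Lambda(s)\subset L^-\}.
\end{equation}

\subsection{Double cosets}

Let $\cA\subset\cC$ be the stabilizer of the class of $V^-$, that is, the
subgroup of all $a$ such that $V^-\cup a$ is $Y_k$-equivalent to $V^-$ relative
to the boundary. Define $\cB$ in the same way from $V^+$. Their images in
$\Sp(H)$ are the stabilizers of $L^-$ and $L^+$, and
\begin{equation}\label{eq:axb}
M_x\sim_{a_*}M_{axb},\qquad a\in\cA,\ b\in\cB.
\end{equation}
Put $A=\cA\cap G$, $B=\cB\cap G$ and $B_x=xBx^{-1}$.

\begin{definition}
We write $x\approx x'$ if $x'\in AxB$. The set of $\approx$-classes in
$\cC(s)=\{x\in\cC:x_*=s\}$ is denoted by $X(s)$.
\end{definition}

For $y\in G$, we have $yx\approx x$ if and only if $y\in AB_x$. The group
$\Gamma(s)$ acts on $X(s)$ by $\gamma\cdot[x]=[axb]$, where $a\in\cA$ and
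$b\in\cB$ satisfy $a_*=\gamma$ and $b_*=s^{-1}\gamma^{-1}s$. By (C1), the group
$$Q_j(s)=\gr_jG/(\gr_jA+\gr_jB_x)$$
does not depend on $x\in\cC(s)$, and it is a $\Gamma(s)$-module.

\begin{lemma}\label{lem:graded}
Let $s$ be nondegenerate.
\begin{enumerate}
\item If a power of $m$ kills $T(s)$, then a power of $m$ kills the quotient of
$Q_j(s)$ by the image of $\gr_j\cS$.
\item If $s=s_1\oplus s_2$ and the groups $T(s_i)$ have coprime orders, then
$\gr_j(G_{g_1}\oplus G_{g_2})$ maps onto $Q_j(s)$.
\item A perfect subgroup of $\Gamma_0(s)$ acts trivially on $Q_j(s)$ and on
$X(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde L^\pm$ be the kernel of the map from $P$ to the first homology of
the frame bundle of $V^\pm$. It projects isomorphically to $L^\pm$, and it is
generated by the meridians of $V^\pm$ with their surface framings. Consider a
clasper having a meridian of $V^-$ as a leaf, placed below the rest of the
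clasper. After $V^-$ is glued on, this leaf bounds a disk which misses the rest
and induces its framing. Hence the surgery does not change $V^-$, and it
defines an element of $A\cap Y_j$. The same holds for $V^+$ and $B$. By
multilinearity and equivariance, the maps of (C2) induce a
$\Gamma(s)$-equivariant surjection
\begin{equation}\label{eq:surj}
\bigoplus_D P(s)^{\otimes n}\longrightarrow \bar F_n/\bar F_{n-1},
\qquad P(s)=P/(\tilde L^-+s\tilde L^+),
\end{equation}
where $\bar F_n$ is the image of $F_n$ in $Q_j(s)$. This filtration is finite,
and $P(s)/\langle\varepsilon\rangle=T(s)$.

(1) A power of $m$ sends $P(s)$ into $\langle\varepsilon\rangle$. A class
$\langle D;p_1,\dots,p_n\rangle$ with all $p_i\in\langle\varepsilon\rangle$ is
represented by a clasper in a ball, so it comes from $\gr_j\cS$. This includes
the case $n=0$, and (1) follows by induction on $n$.

(2) For $n\geq1$, the group $P(s)^{\otimes n}$ is the sum of the $n$-th tensor
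powers of the primary parts of $P(s)$. Each primary part comes from one of the
two subsurfaces, because the quotient of $P(s)$ by the classes coming from
$\Sigma_{g_i}$ is $T(s_{3-i})$. So $\bar F_n/\bar F_{n-1}$ is generated by
claspers lying over a single subsurface. This is also true for $n=0$.

(3) Let $E\subset\Gamma_0(s)$ be perfect. It acts trivially on
$\langle\varepsilon\rangle$ and on $T(s)$, so it acts on $P(s)$ through an
abelian group, hence trivially. By \eqref{eq:surj}, it acts on $Q_j(s)$ through
a nilpotent group, hence trivially.

Now put $X_j=AY_j\backslash\cC(s)/B$, so that $X_1$ is a point and $X_k=X(s)$.
Left multiplication defines an action of $Q_j(s)$ on $X_{j+1}$, whose orbits
are the fibers of $X_{j+1}\to X_j$. It commutes with the action of $E$. If $E$
acts trivially on $X_j$, then it preserves each fiber and commutes there with a
transitive abelian group. Thus it acts on each fiber through an abelian group,
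hence trivially. Conclude by induction on $j$.
\end{proof}

\begin{corollary}\label{cor:cont}
Let $x\in\cC$.
\begin{enumerate}
\item If $T(x)=0$, then $x\in\cA z\cB$, where $z\in\cS$ is the class of $M_x$.
If moreover $x\in G$, then $x\approx z$.
\item Assume that a power of $m$ kills $T(x)$, and let $r\geq1$. There is a
power $N$ of $m$ such that every $u\in G^N$ satisfies $ux\approx zx$ for some
$z\in m^r\cS$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lem:graded}(1) with $s=1$ and $m=1$, together with Lemma
\ref{lem:lift}, gives $G=A\cS B$. If $T(x)=0$, then $L^-$ and $x_*L^+$ are
complementary, so $x\in\cA G\cB$. The element $z$ is identified by
\eqref{eq:axb}. This proves (1). For (2), apply Lemma \ref{lem:open}(2) to
$U=A\cdot(m^r\cS)$ and $W=B_x$; its hypothesis holds by Lemma
\ref{lem:graded}(1).
\end{proof}

\subsection{Stable equivalence of presentations}

The next statement expresses $Y_k$-equivalence inside the nilpotent groups
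$G_g$.

\begin{proposition}\label{prop:stable}
Let $f$ and $f'$ be mapping classes inducing the same nondegenerate
$s\in\Sp(H)$, and let $z\in\cS$. Then $M_f+z\sim_\id M_{f'}$ if and only if
$z(f\oplus1_h)\approx f'\oplus1_h$ for large $h$.
\end{proposition}

\begin{lemma}\label{lem:gamma0}
Let $s$ be nondegenerate, $\gamma\in\Gamma_0(s)$ and $x\in\cC(s)$. If
$h\geq\max(g,3)$, then $\gamma\oplus1$ fixes the class of $x\oplus1_h$ in
$X(s\oplus1_h)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:gamma0} and block matrices on $\Lambda\oplus\Z^h$, where
$\Lambda=\Lambda(s)$. Let $E\subset\Gamma_0(s\oplus1_h)$ be generated by
$\SL_h(\Z)$ and by the unitriangular matrices whose off-diagonal block lies in
$\Hom(\Lambda,\Z^h)$ or in $\Hom(\Z^h,L^-)$. The group $\SL_h(\Z)$ is perfect
and has no nonzero coinvariants in these two modules. So $E$ is perfect, and it
acts trivially by Lemma \ref{lem:graded}(3).

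The subgroup $\GL_h(\Z)=\Gamma(1_h)$ fixes the class of $1_h$ by Corollary
\ref{cor:cont}(1), and therefore fixes that of $x\oplus1_h$. It remains to see
that $\gamma\oplus1\in E\cdot\GL_h(\Z)$. Identify $\Lambda$ with a direct
summand of $\Z^h$ and put $v=\gamma-1$. Both $v$ and $\gamma^{-1}v$ take values
in $L^-$, so Whitehead's identity
$$\begin{pmatrix}\gamma&0\\0&\gamma^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-\gamma^{-1}&1\end{pmatrix}
\begin{pmatrix}1&v\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-\gamma^{-1}v\\0&1\end{pmatrix}$$
gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
The condition is sufficient by \eqref{eq:axb}. For the converse, Corollary
\ref{cor:same} represents $z$ as $M_e$ with $e$ in a Torelli group, and
$e\approx z$ by Corollary \ref{cor:cont}(1). Replacing $f$ by $f\oplus e$ and
stabilizing $f'$, we may assume that $z=0$.

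We claim that, for any two mapping classes with $M_f\sim_\psi M_{f'}$, there
are stabilizations and elements $a\in\cA$, $b\in\cB$ such that
$$f'\oplus1=a(f\oplus1)b\ \text{ in }\cC,\qquad a_*\text{ induces }\psi.$$
This property is preserved by composition of equivalences. For a
diffeomorphism it follows from the Reidemeister--Singer theorem, which says
that two Heegaard splittings become isotopic after stabilization. For a
$Y_k$-surgery, choose a Heegaard surface containing the surgery surface. The
gluing map then changes by a factor which is trivial in $\cC$, and the induced
isomorphism is the identity. This proves the claim.

In our situation $f_*=f'_*$ and $\psi=\id$. Thus $a_*\in\Gamma_0(s\oplus1)$ and
$[f'\oplus1]=a_*\cdot[f\oplus1]$. Apply Lemma \ref{lem:gamma0}.
\end{proof}

\section{The decomposition theorem}\label{sec:dec}

\begin{theorem}\label{th:dec}
Let $p$ run over a finite nonempty set of primes.
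\begin{enumerate}
\item Let $M$ be a rational homology sphere such that the prime factors of
$|H_1(M)|$ belong to this set. Then $M$ is $Y_k$-equivalent to a connected sum
$\#_pM_p$, where $M_p$ is $p$-primary.
\item Let $M_p$ and $M'_p$ be $p$-primary, let $\psi_p:H_1(M_p)\to H_1(M'_p)$
be isomorphisms, and put $\psi=\bigoplus_p\psi_p$. Then
$\#_pM_p\sim_\psi\#_pM'_p$ if and only if there are $z_p\in\cS$ such that
$$\sum_pz_p=0\qquad\text{and}\qquad M_p+z_p\sim_{\psi_p}M'_p\ \text{ for all }p.$$
\end{enumerate}
\end{theorem}

The difficulty lies in (2), since a $Y_k$-equivalence has no reason to respect
the connected sum spheres. It is overcome by the following lemma.

\begin{lemma}[Cancellation Lemma]\label{lem:fund}
Let $m,r,g_2\geq1$, and let $x_1\in\cC_{g_1}$ be such that a power of $m$ kills
$T(x_1)$. Every sufficiently high power $N$ of $m$ has the following property.
Let $x_2\in\cC_{g_2}$ be such that $T(x_2)$ is finite of order prime to $m$,
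and let $y_i\in G_{g_i}$ satisfy
$$y_1\oplus y_2\in A\,G^NB_{x_1\oplus x_2}.$$
Then $M_{y_1x_1}\sim_\id M_{x_1}+z$ for some $z\in\cS$. If $y_2=1$, one can
take $z\in m^r\cS$.
\end{lemma}

We first derive the theorem. For a rational homology sphere $M$, consider the
subgroup
$$\St(M)=\{z\in\cS:M+z\sim_\id M\}.$$

\begin{lemma}\label{lem:St}
The group $\St(M)$ is killed by a power of $|H_1(M)|$. If $|H_1(M_1)|$ and
$|H_1(M_2)|$ are coprime, then $\St(M_1\#M_2)=\St(M_1)+\St(M_2)$.
\end{lemma}

\begin{proof}
Suppose that a power of $m$ kills $H_1(M_1)$ and that $m$ is prime to
$|H_1(M_2)|$. Write $M_i=M_{f_i}$ and let $z\in\St(M_1\#M_2)$. By Proposition
\ref{prop:stable}, we have $z\in AB_{f_1\oplus f_2}$ after stabilizing $f_2$.
Lemma \ref{lem:fund}, with $y_1=z$ and $y_2=1$, then gives
\begin{equation}\label{eq:St}
\St(M_1\#M_2)\subset\St(M_1)+m^r\cS\qquad\text{for all }r.
\end{equation}
In a finitely generated abelian group, an element divisible by all powers of
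$m>1$ has finite order prime to $m$. The first assertion follows on taking
$M_1=S^3$, $M_2=M$, and for $m$ any prime not dividing $|H_1(M)|$.

Consequently, an element of $\St(M_1\#M_2)$ is a sum $z_1+z_2$ of elements of
that group, with $z_i$ killed by a power of $m_i=|H_1(M_i)|$. By \eqref{eq:St},
the image of $z_1$ in $\cS/\St(M_1)$ is also divisible by all powers of $m_1$,
so it is zero. Likewise $z_2\in\St(M_2)$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dec} from Lemma \ref{lem:fund}]
By induction on the number of primes, it suffices to prove both assertions for
two summands whose homology groups have coprime orders.

(1) Write $H_1(M)=T_1\oplus T_2$ with coprime orders. The sum is orthogonal.
Every nondegenerate symmetric pairing on a finite abelian group is presented by
an integral lattice \cite{Wa}, so it is the linking pairing of a rational
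homology sphere. Choose $x_i$ such that $T(x_i)$ is isometric to $T_i$. By
Corollary \ref{cor:same}, after stabilizing $x_2$, we have
$M=M_{y(x_1\oplus x_2)}$ for some $y\in G$. Lemmas \ref{lem:graded}(2) and
\ref{lem:lift} give
$$G=A\,(G_{g_1}\oplus G_{g_2})\,B_{x_1\oplus x_2}.$$
Hence $y(x_1\oplus x_2)\approx y_1x_1\oplus y_2x_2$ for some $y_i\in G_{g_i}$,
and $M$ is $Y_k$-equivalent to $M_{y_1x_1}\#M_{y_2x_2}$.

(2) The condition is clearly sufficient. Assume that
$M_1\#M_2\sim_{\psi_1\oplus\psi_2}M'_1\#M'_2$. The $\psi_i$ are isometries. By
Corollary \ref{cor:same}, we may write $M_i=M_{f_i}$ and $M'_i=M_{y_if_i}$,
where $f_i$ is a mapping class, $y_i$ is a Torelli element and $\psi_i=\id$. By
Proposition \ref{prop:stable}, we have $y_1\oplus y_2\in AB_{f_1\oplus f_2}$
after stabilizing the second summand. Lemma \ref{lem:fund} yields
$M_1+z_1\sim_{\psi_1}M'_1$ for some $z_1\in\cS$. Exchanging the two summands,
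we obtain $M_2+z_2\sim_{\psi_2}M'_2$ for some $z_2\in\cS$.

Comparing with the given equivalence shows that $z_1+z_2\in\St(M_1\#M_2)$. By
Lemma \ref{lem:St}, we can change each $z_i$ by an element of $\St(M_i)$ so
that $z_1+z_2=0$.
\end{proof}

To prove the Cancellation Lemma, we turn the second summand into an integral
homology sphere by a modification which $G/G^N$ does not see.

\begin{lemma}\label{lem:twist}
Let $N$ be a power of $m$. There is a power $N'$ of $m$ such that, for every
Dehn twist $\tau$ of $\Sigma_g$, conjugation by $\tau^{N'}$ is trivial on
$G_g/G_g^N$.
\end{lemma}

\begin{proof}
The twist $\tau$ acts unipotently on $P$, hence on each $\gr_jG$ by (C2). The
series $(Y_j)$ induces a central series of $G/G^N$ whose quotients are killed
by $N$. So $\tau^{N^e}$ acts trivially on these quotients for large $e$. An
automorphism which is trivial on these quotients has order dividing $N^k$, by
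induction along the series. Thus the order of $\tau$ in the finite group
$\operatorname{Aut}(G/G^N)$ divides a power of $m$, and one power serves for
all $\tau$.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $x\in\cC_h$ with $h\geq1$, and assume that $T(x)$ is finite of order prime
to $N'$. There are $e\in\cC_1$ and a product $t$ of $N'$-th powers of Dehn
twists of $\Sigma_{h+1}$ and their inverses such that $T(t(x\oplus e))=0$.
\end{lemma}

\begin{proof}
Write $s\in\Sp(H)$ in blocks $s_{ij}$, using dual bases of $L^-$ and $L^+$.
Then $T(s)$ is the cokernel of $s_{22}$. Every integer is the lower right entry
of a matrix in $\SL_2(\Z)$. So we can choose $e$ such that $s=(x\oplus e)_*$
satisfies $\det s_{22}\equiv1$ modulo $N'$. Over $\Z/N'\Z$ we have
$$s=\begin{pmatrix}1&s_{12}s_{22}^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}{}^ts_{22}^{-1}&0\\0&s_{22}\end{pmatrix}
\begin{pmatrix}1&0\\s_{22}^{-1}s_{21}&1\end{pmatrix},$$
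and the two off-diagonal blocks are symmetric. Lift them to symmetric integral
matrices, and lift $s_{22}$ to $\SL_{h+1}(\Z)$. This gives $s'\in\Sp(H)$ with
$s'\equiv s$ modulo $N'$ and $T(s')=0$.

In genus at least $2$, the principal congruence subgroup of level $N'$ is
generated by the $N'$-th powers of the transvections along primitive vectors
\cite{Me}. These transvections are induced by Dehn twists. Hence
$s's^{-1}=t_*$ for some $t$ of the required form.
\end{proof}

\begin{proof}[Proof of the Cancellation Lemma]
We work in genus $g_1+g_2+1$, and put $\bar x=x_1\oplus1_{g_2+1}$. Let $N$ be
given by Corollary \ref{cor:cont}(2) for $\bar x$ and $r$; any higher power of
$m$ works as well. Take $N'$ from Lemma \ref{lem:twist}, and then $e$ and $t$
from Lemma \ref{lem:kill} applied to $x_2$. The genus was fixed before $N$ was
chosen, so these choices are not circular. Put
$$w=t(x_2\oplus e),\qquad y=y_1\oplus y_2\oplus1.$$

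The hypothesis implies that $y\in AG^NB_{x_1\oplus x_2\oplus e}$. The subgroup
$B_{x_1\oplus w}$ is the conjugate of $B_{x_1\oplus x_2\oplus e}$ by
$1\oplus t$, so the two have the same image in $G/G^N$. Therefore
$y\in AG^NB_{x_1\oplus w}$, that is,
\begin{equation}\label{eq:yu}
y(x_1\oplus w)\approx u(x_1\oplus w)\qquad\text{for some }u\in G^N.
\end{equation}

By Corollary \ref{cor:cont}(1), we have $w=az'b$ with $a\in\cA$, $b\in\cB$ and
$z'=[M_w]\in\cS$. The element $u'=(1\oplus a)^{-1}u(1\oplus a)$ lies in $G^N$,
and
$$u(x_1\oplus w)=(1\oplus a)\,z'u'\bar x\,(1\oplus b).$$
By the choice of $N$, we have $u'\bar x\approx z\bar x$ with $z\in m^r\cS$.
Moreover $1\oplus a$ acts trivially on $H_1(\Sigma_{g_1})$, which generates
$T(x_1)$. So \eqref{eq:axb} and \eqref{eq:yu} give
$$M_{y_1x_1}+z''\sim_\id M_{x_1}+z+z',$$
where $z''$ is the class of the integral homology sphere $M_{(y_2\oplus1)w}$.
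Add $-z''$ to both sides. If $y_2=1$, then $z''=z'$, which proves the last
assertion.
\end{proof}

\section{Self-equivalences}\label{sec:self}

For a rational homology sphere $M$, let $\Iso_k(M)$ be the group of all
$\alpha$ such that $M\sim_\alpha M$. It is a subgroup of the isometry group
$\Iso(\lambda_M)$ of the linking pairing, and it contains the isometries
induced by diffeomorphisms.

\begin{theorem}\label{th:self}
A $Y_k$-equivalence between $M$ and a connected sum $\#_pM_p$ of $p$-primary
manifolds identifies $\Iso_k(M)$ with $\prod_p\Iso_k(M_p)$. In particular, an
isometry of $H_1(M)$ belongs to $\Iso_k(M)$ as soon as it agrees on each
primary part with some element of $\Iso_k(M)$.
\end{theorem}

In view of Theorem \ref{th:dec}, we have to exclude that a self-equivalence
moves a homology sphere from one summand to another.

\begin{proposition}\label{prop:order}
Let $M$ be $p$-primary and let $z\in\cS$. If $M+z$ is $Y_k$-equivalent to $M$,
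then the order of $z$ is a power of $p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:self} from Proposition \ref{prop:order}]
The product is clearly contained in $\Iso_k(M)$. Conversely, let
$\alpha=\bigoplus_p\alpha_p\in\Iso_k(M)$. Theorem \ref{th:dec} provides
$z_p\in\cS$ with sum zero and $M_p+z_p\sim_{\alpha_p}M_p$. Since the order of
$z_p$ is a power of $p$, every $z_p$ vanishes.
\end{proof}

\begin{lemma}\label{lem:invol}
Let $\lambda$ be a nondegenerate symmetric pairing on a finite abelian
$p$-group $T$. An isometry $\alpha$ of order $d$ prime to $p$ is a product of
two isometries of square $1$.
\end{lemma}

\begin{proof}
Regard $T$ as a module over $\Z_p[t]/(t^d-1)$, with $t$ acting by $\alpha$.
This ring is a product of unramified extensions of $\Z_p$, and its involution
$\bar t=t^{-1}$ is adjunction for $\lambda$. Self-conjugate idempotents split
$T$ orthogonally. So we may assume that $T$ is a nonzero module over a minimal
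self-conjugate factor $R$. If the involution is trivial on $R$, then
$\alpha^2=1$.

Otherwise $R$ is an unramified or split quadratic extension of its fixed ring
$R_0$, which is a discrete valuation ring with uniformizer $p$. We can write
$\lambda=\operatorname{Tr}_{R/\Z_p}\circ\,\eta$, where $\eta$ is a
nondegenerate hermitian form with values in $(R\otimes\Q)/R$. Let $p^e$ be the
exponent of $T$. Some $\eta(w,w)$ has order $p^e$. Indeed, if not, polarization
gives $p^{e-1}\operatorname{Tr}_{R/R_0}(c\,\eta(u,v))=0$ for all $c\in R$ and
$u,v\in T$, whence $p^{e-1}\eta=0$, contrary to nondegeneracy. This value
$\eta(w,w)$ is $p^{-e}$ times a unit of $R_0$, so $Rw\simeq R/p^eR$ is an
orthogonal summand. By induction, $T$ is an orthogonal sum of such modules
$Rw_i$.

The map $\rho(\sum c_iw_i)=\sum\bar c_iw_i$ is an isometry of $\lambda$ with
$\rho^2=1$ and $\rho\alpha\rho=\alpha^{-1}$. Write
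$\alpha=(\alpha\rho)\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Fix a prime $\ell\neq p$ and an integer $r\geq1$. As $\cS$ is finitely
generated, it is enough to show that $z\in\ell^r\cS$ for all such choices. Let
$(T,\lambda)$ be the linking pairing of $M$, and choose $s$ of positive genus
with $T(s)=T$.

Let $N$ be a high power of $\ell$ and let $x,x'\in\cC(s)$. By Lemmas
\ref{lem:graded}(1) and \ref{lem:open}(1), there is $\zeta\in\cS$ such that
$x'\in AG^N\zeta xB$. Two such elements $\zeta$ differ by an element of
$\cS\cap AG^NB_x$. This intersection lies in $\ell^r\cS$, by the Cancellation
Lemma with $g_1=0$, $m=\ell$ and $y_2=1$. We thus obtain a class
$$\delta(x,x')=[\zeta]\in\cS/\ell^r\cS.$$
It does not change when $N$ is increased or when $x$ and $x'$ are stabilized.
It depends only on the classes of $x$ and $x'$ in $X(s)$. Since $G^N$ is normal
in $\cC$, it is invariant under the diagonal action of $\Gamma(s)$. Finally,
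$\delta(x,x'')=\delta(x,x')+\delta(x',x'')$.

It follows that $\delta(x,\gamma\cdot x)$ is independent of $x$ and additive in
$\gamma\in\Gamma(s)$. It vanishes for $\gamma\in\Gamma_0(s)$ by Lemma
\ref{lem:gamma0}. After stabilization, $\Gamma(s)/\Gamma_0(s)=\Iso(\lambda)$ by
Lemma \ref{lem:lag}. So we have defined a homomorphism
$$\chi:\Iso(\lambda)\to\cS/\ell^r\cS.$$

We claim that, for any rational homology sphere $M'$ with linking pairing
$(T,\lambda)$,
\begin{equation}\label{eq:chi}
M'+z'\sim_\alpha M'\quad\Longrightarrow\quad\chi(\alpha^{-1})=[z'].
\end{equation}
Indeed, after stabilizing $s$, Corollary \ref{cor:same} gives $M'=M_f$ with
$f_*=s$. Let $\gamma\in\Gamma(s)$ induce $\alpha^{-1}$, and write
$\gamma\cdot[f]=[afb]$ with mapping classes $a$ and $b$. Then
$M_f+z'\sim_\id M_{afb}$ by \eqref{eq:axb}, and Proposition \ref{prop:stable}
gives $\delta(f,afb)=[z']$.

It remains to show that $\chi=0$. Its target is an $\ell$-group, so it kills
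the elements of $p$-power order. By Lemma \ref{lem:invol}, we need only
consider an involution $\alpha$, and we may assume that $p$ is odd. Then $T$ is
the orthogonal sum of the two eigenspaces of $\alpha$, and each of them is an
orthogonal sum of cyclic groups \cite{Wa}. Let $M'$ be the corresponding
connected sum of lens spaces. Each lens space has a diffeomorphism acting by
$-1$ on $H_1$. So $\alpha$ is induced by a diffeomorphism of $M'$, and
$\chi(\alpha)=0$ by \eqref{eq:chi}.
\end{proof}

\section{Complex spin structures}\label{sec:spinc}

We recall the following from \cite{DM2}. A Spin$^c$-structure $\sigma$ on a
rational homology sphere $M$ defines a quadratic function $\phi_\sigma$ over
$\lambda_M$. The map $\sigma\mapsto\phi_\sigma$ is an affine bijection onto the
set of these functions, and $\phi_\sigma$ is homogeneous exactly when the Chern
class of $\sigma$ vanishes. Clasper surgery transports Spin$^c$-structures and
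preserves their quadratic functions. Hence $(M,\sigma)$ and $(M',\sigma')$ are
$Y_k$-equivalent as Spin$^c$-manifolds if and only if
\begin{equation}\label{eq:spinc}
M\sim_\psi M'\quad\text{for some $\psi$ with}\quad
\psi^*\phi_{\sigma'}=\phi_\sigma.
\end{equation}
In that case they have the same Spin$^c$ finite type invariants of degree less
than $k$, with values in any abelian group. Theorem \ref{th:dec} now gives the
following reduction.

\begin{corollary}
For each $k$, a Spin$^c$ rational homology sphere is $Y_k$-equivalent to a
connected sum $\#_p(M_p,\sigma_p)$ with $M_p$ $p$-primary. Two such sums, over
the same nonempty set of primes, are $Y_k$-equivalent if and only if there are
$z_p\in\cS$ with sum zero such that $(M_p+z_p,\sigma_p)$ is $Y_k$-equivalent to
$(M'_p,\sigma'_p)$ for all $p$.
\end{corollary}

Theorem \ref{th:self} leads to a complete classification on many manifolds.

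\begin{theorem}\label{th:spinc}
Let $M$ be a closed $3$-manifold with $H_1(M)\simeq\Z/n\Z$, where $n$ is not
divisible by $8$. Assume that some diffeomorphism of $M$ acts by $-1$ on
$H_1(M)$. For Spin$^c$-structures $\sigma$ and $\sigma'$ on $M$, these
conditions are equivalent:
\begin{enumerate}
\item $(M,\sigma)$ and $(M,\sigma')$ are $Y_k$-equivalent for every $k$;
\item they have the same finite type invariants of all degrees, with values in
any abelian group;
\item the quadratic functions $\phi_\sigma$ and $\phi_{\sigma'}$ are isomorphic.
\end{enumerate}
If $n$ is odd and square-free, they hold if and only if $\phi_\sigma$ and
$\phi_{\sigma'}$ have the same Gauss sum.
\end{theorem}

The hypothesis holds for every surgery with odd numerator on a strongly
invertible knot in $S^3$. It also holds for the double branched cover of any
knot in $S^3$, provided its homology is cyclic.

\begin{proof}
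Condition (1) implies (2). Condition (2) implies (3), because the isomorphism
class of $\phi_\sigma$ is an invariant of degree zero. Since $8\nmid n$, an
isometry of $\lambda_M$ acts by $\pm1$ on each primary part. By Theorem
\ref{th:self}, we have $\Iso_k(M)=\Iso(\lambda_M)$ for every $k$. So (3)
implies (1) by \eqref{eq:spinc}.

Let $n$ be odd. There is a unique homogeneous quadratic function $q_0$ over
$\lambda_M$, and the others are $q_i=q_0+\lambda_M(i,-)$ for $i\in\Z/n\Z$.
Every isometry preserves $q_0$, so
\begin{equation}\label{eq:pm}
q_i\simeq q_j\iff j\equiv\pm i\ \text{ modulo each prime power dividing }n.
\end{equation}
The Gauss sum of $q_i$ is that of $q_0$, which is nonzero, multiplied by
$\exp(-2\pi\sqrt{-1}\,q_0(i))$ \cite[\S4]{DM1}. Thus $q_i$ and $q_j$ have the
same Gauss sum if and only if $i^2\equiv j^2$ modulo $n$. For square-free $n$,
this is the condition in \eqref{eq:pm}.
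\end{proof}

\begin{corollary}\label{cor:hyp}
Let $n\geq5$ be odd, with $r$ distinct prime factors. The closed hyperbolic
manifold obtained by $n$-surgery on the figure-eight knot carries $2^{r-1}$
Spin$^c$-structures which are $Y_k$-equivalent for every $k$, and no two of
which are related by a diffeomorphism.
\end{corollary}

\begin{proof}
This manifold $M$ is hyperbolic by \cite[Chapter 4]{Th}. A strong inversion of
the knot extends to $M$ and reverses the meridian, so Theorem \ref{th:spinc}
applies. Use the standard affine labelling $\sigma_i$, $i\in\Z/n\Z$, of the
Spin$^c$-structures, in which $\sigma_0$ has zero Chern class. The congruence
$i^2\equiv1$ modulo $n$ has $2^{r-1}$ solutions with $0<i<n/2$. By
\eqref{eq:pm}, the corresponding $\sigma_i$ are $Y_k$-equivalent for every $k$.

They are distinguished by the correction term $d$. The figure-eight knot is
alternating with signature zero, so its $(+1)$-surgery has $d=0$
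\cite[Corollary 1.5]{OS}. By \cite[Proposition 1.6]{NW}, the correction terms
of $M$ are then those of $n$-surgery on the unknot:
$$d(M,\sigma_i)=\frac{(n-2i)^2-n}{4n},\qquad 0\leq i<n.$$
These numbers are distinct for $0<i<n/2$.
\end{proof}

\begin{example}
For $n=15$, the structures $\sigma_1$ and $\sigma_4$ are $Y_k$-equivalent for
every $k$, and their correction terms are $77/30$ and $17/30$. The isometry
relating them is multiplication by $4$. It is the identity at the prime $3$,
and it agrees with the strong inversion at the prime $5$.
\end{example}

\noindent\textbf{Question}. Let $M$ be a hyperbolic rational homology sphere
such that $|H_1(M)|$ is a prime power. If an isometry belongs to $\Iso_k(M)$
for every $k$, is it induced by a diffeomorphism?

\end{document}
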